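\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ud}{\tfrac12}

\title{Optimal contraction of the entropic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how large the entropic cost between two solutions of a diffusion equation can be, given the entropic cost between their initial data. The solutions may be observed at different times, and the two costs may have different time horizons. We find the optimal bound, for all values of these parameters, under each of the conditions $\CD(\lambda,\infty)$ and $\CD(0,N)$. Under $\CD(\lambda,N)$ with $\lambda>0$, we prove a bound that spheres attain up to an additive constant independent of $N$. This sharpens the contraction theorem of Gentil, Léonard and Ripani.

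We also answer their question about the converse. Contraction at arbitrarily short horizons forces the convexity of the potential. Contraction at all horizons above a fixed one does not.
\end{abstract}

\maketitle

\noindent{\sc Résumé.} Nous déterminons les meilleures inégalités de contraction du coût entropique sous les conditions $\CD(\lambda,\infty)$ et $\CD(0,N)$, et à une constante additive près sous $\CD(\lambda,N)$ avec $\lambda>0$. Nous montrons aussi qu'à horizon fixé, la contraction n'entraîne pas la convexité du potentiel.

\section{Introduction}

The purpose of this article is to find the best contraction inequalities satisfied by the entropic cost along a diffusion semigroup, and to decide whether they detect the curvature. We first introduce the cost and recall the inequalities to be improved.

\subsection*{The entropic cost $\D_u$ and the Schrödinger problem}
Let $M$ be a complete connected Riemannian manifold without boundary, for instance $\R^n$, and let $V$ be a smooth function on $M$. The Markov semigroup $(T_t)_{t\ge0}$ with generator
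\[
L=\ud(\Delta-\nabla V\cdot\nabla)
\]
is reversible for $m=e^{-V}\mathrm{vol}$. We write $\mu T_t$ for the law at time $t$ of the diffusion started from $\mu$. For probability measures $\mu,\nu$ and a \emph{horizon} $u>0$, set
\[
\D_u(\mu,\nu)=\inf_\pi H\big(\pi\,\big|\,\mu(dx)T_u(x,dy)\big)\in[0,\infty],
\]
where $H$ is the relative entropy and $\pi$ ranges over the couplings of $\mu$ and $\nu$. The cost denoted by $\mathcal A^\varepsilon_u(\mu,\nu)$ in \cite{GLR17} equals $\varepsilon[H(\mu|m)+\D_{\varepsilon u}(\mu,\nu)]$. Working with $\D_u$ removes the entropy terms from the inequalities and requires no assumption on the marginals.

\subsection*{Two contraction inequalities}
Given $\lambda\in\R$, put $\ell(t)=\int_0^te^{-\lambda r}dr$. In our notation, the contraction theorem of Gentil, Léonard and Ripani \cite[Section~6]{GLR17} consists of two statements on $\R^n$. If $\Hess V\ge\lambda$, then
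\begin{equation}\label{old-a}
\D_b(\mu T_s,\nu T_t)\le\D_a(\mu,\nu)\quad\text{when }s+b=t+a\text{ and }\ell(a)=e^{\lambda t}\ell(b).
\end{equation}
If $V=0$, then
\begin{equation}\label{old-b}
a\,\D_a(\mu T_s,\nu T_t)\le a\,\D_a(\mu,\nu)+\frac n2(\sqrt t-\sqrt s)^2 .
\end{equation}
The same authors express the belief that, for fixed $\varepsilon$, inequality \eqref{old-a} implies the convexity of the potential.

\subsection*{Aim of the paper}
For arbitrary $a,b>0$ and $s,t\ge0$, we look for the largest value of $\D_b(\mu T_s,\nu T_t)$ compatible with a given value of $\D_a(\mu,\nu)$ and with the curvature-dimension condition $\CD(\lambda,N)$. Theorem~\ref{main} and Proposition~\ref{sharp} give the following answers.
\begin{itemize}
\item Under $\CD(\lambda,\infty)$, a bound exists exactly when $s+b=t+a$. The optimal one is linear, and Ornstein--Uhlenbeck processes attain it.
\item Under $\CD(0,N)$, a bound exists for all parameters. It is an explicit function of $\D_a(\mu,\nu)$, in general nonlinear, and Gaussian measures on $\R^N$ attain it for every value of this cost.
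\item Under $\CD(\lambda,N)$ with $\lambda>0$, the bound is $N$ times the answer to the same question for a cost on an interval. Spheres attain it up to a constant independent of $N$.
\end{itemize}
Theorem~\ref{converse} settles the converse. Inequality \eqref{old-a} implies $\Hess V\ge\lambda$ if the horizon may tend to zero, but not if the horizon is fixed.

We do not determine the exact optimum at a fixed finite $N$ when $\lambda\ne0$. For $\lambda<0$ and $N<\infty$ we prove a family of inequalities, without any claim of optimality.

\subsection*{Organization of the paper}
Section~\ref{sec-setting} collects the properties of the semigroup and the dual form of the cost. The cost on an interval is studied in Section~\ref{sec-model}. The contraction inequalities are proved in Section~\ref{sec-contraction}, and the converse is treated in Section~\ref{sec-converse}. The examples of Section~\ref{sec-examples} establish optimality.

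\subsection*{Literature}
For the Wasserstein distance, contraction is equivalent to a curvature bound \cite{vRS05}, and estimates at two different times appear in \cite{BGL15,EKS15,Kuw15}. For the entropic cost, the closest results after \cite{GLR17} are those of Ripani \cite{Rip19} under $\CD(0,N)$ and of Gentil, Léonard and Ripani \cite[Thm.~37]{GLR20} under $\CD(\lambda,N)$. Both concern one time and one horizon, with a dimensional term involving the entropies of the two solutions. Remarks~\ref{rem-main} explain how they follow from Theorem~\ref{main}.

Several ingredients are borrowed. Proving contraction through a commutation with a Hamilton--Jacobi semigroup is the method of \cite{BGL15,GLR17,Kuw15}. The gradient estimate \eqref{BL} is due to Bakry and Ledoux \cite{BL06}, and the Riccati inequality \eqref{riccati} comes from \cite{BL06,BBG17}. The use of a moving exponent follows Bakry, Bolley and Gentil \cite{BBG12}. When $st=0$ and either $N=\infty$ or $\lambda=0$, our linear inequalities are dual to limiting forms of their local hypercontractive bounds, and Theorem~\ref{main}(a) can also be obtained by composing two of these. The cost on an interval is a toy model of \cite{GLR20} written in other coordinates. The link between entropic interpolations and local logarithmic Sobolev inequalities is described in \cite{CCG20}. To our knowledge, the optimal bounds (b) and (c) of Theorem~\ref{main} and the counterexample of Theorem~\ref{converse} are new.

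\section{The reference semigroup}\label{sec-setting}

\subsection*{Notation}
We set
\[
Q_uf=\log T_ue^f,\qquad \Ent_u(g)=T_u(g\log g)-T_ug\log T_ug.
\]
The function $\varphi=Q_uf$ solves $\partial_u\varphi=L\varphi+\ud|\nabla\varphi|^2$. We denote by $\F$ the set of smooth functions $f$ such that $f$, $|\nabla f|$ and $Lf$ are bounded.

\subsection*{Curvature-dimension hypothesis $\CD(\lambda,N)$}
For $\lambda\in\R$ and $N\in[1,\infty]$, this hypothesis states that every smooth $f$ satisfies
\[
\Gamma_2(f):=L|\nabla f|^2-2\nabla f\cdot\nabla Lf\ \ge\ \lambda|\nabla f|^2+\frac4N(Lf)^2 .
\]
For $N=\infty$ it means $\mathrm{Ric}+\Hess V\ge\lambda$. For $V=0$ and $N=\dim M$ it means $\mathrm{Ric}\ge\lambda$.

\subsection*{Properties of the semigroup}
Under $\CD(\lambda,N)$, the diffusion $X$ does not explode and $|\nabla T_tf|\le e^{-\lambda t/2}T_t|\nabla f|$ for $f\in\F$, see \cite[Section~3.2]{BGL14} and \cite[Section~2.3]{Wan14}. Hence $\F$ is stable under $T_t$ and $Q_t$, with bounds that are locally uniform in $t$, and $LT_tf=T_tLf$ on $\F$. By local parabolic regularity, the functions built below from these operators are $C^1$ in time and $C^2$ in space.

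We use two consequences of Itô's formula for bounded functions with this regularity. First, if $(\partial_r+L)F\ge G$ with $G$ bounded and continuous, then
\begin{equation}\label{ito}
T_uF_u\ge F_0+\int_0^uT_rG_r\,dr .
\end{equation}
Second, if $k$ is an integrable function of time, then
\begin{equation}\label{comparison}
\partial_r\psi+L\psi+\ud|\nabla\psi|^2\le k(r)\quad\Longrightarrow\quad Q_u\psi_u\le\psi_0+\int_0^uk(r)\,dr,
\end{equation}
because $\exp(\psi_r(X_r)-\int_0^rk)$ is then a supermartingale.

Applying \eqref{ito} to $F_r=e^{-\lambda r}|\nabla T_{\theta-r}f|^2$, and then Jensen's inequality, gives the Bakry--Ledoux estimate
\begin{equation}\label{BL}
|\nabla T_\theta f|^2+\frac{4\ell(\theta)}N(T_\theta Lf)^2\le e^{-\lambda\theta}\,T_\theta|\nabla f|^2,\qquad f\in\F,\ \theta\ge0.
\end{equation}
Finally, let $g=e^f$ with $f\in\F$, and $g_r=T_{u-r}g$. Differentiating $T_r(g_r\log g_r)$ gives
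\begin{equation}\label{entropy}
\Ent_u(g)=\ud\int_0^u\I(r)\,dr,\qquad\text{where }\I(r)=T_r\big(|\nabla g_r|^2/g_r\big).
\end{equation}

\subsection*{Dual form of the cost}
The equality below is that of \cite{MT06} and \cite[Section~4]{GLR17}. We include a proof that covers arbitrary marginals.

\begin{lemma}[Dual equality]\label{dual}
Assume only that the diffusion does not explode.
\begin{enumerate}[(a)]
\item One has $\D_u(\mu,\nu)=\sup_f\{\int f\,d\nu-\int Q_uf\,d\mu\}$, the supremum being taken over $C_b(M)$ or over $\F$.
\item Let $q>0$ and $C\in\R$. If
\[
Q_a(qT_tf)\le qT_sQ_bf+C\quad\text{for all }f\in\F,
\]
then $q\,\D_b(\mu T_s,\nu T_t)\le\D_a(\mu,\nu)+C$ for all $\mu,\nu$. Conversely, the latter inequality for measures with bounded densities with respect to $m$ implies the former.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\nu\mapsto\D_u(\mu,\nu)$ is convex. Its sublevel sets are narrowly compact, being continuous images of closed subsets of sublevel sets of a relative entropy. By the Gibbs variational principle, applied to each conditional law of $\pi$, its conjugate is $f\mapsto\int Q_uf\,d\mu$. The Fenchel--Moreau theorem gives the formula over $C_b(M)$. Every $f\in C_b(M)$ is a bounded pointwise limit of functions in $C_c^\infty(M)\subset\F$.

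(b) The direct statement follows from (a). For the converse, put $\psi=qT_tf$ and let $\mu$ have a bounded density. The second marginal $\nu$ of $\mu(dx)e^{\psi(y)-Q_a\psi(x)}T_a(x,dy)$ has a bounded density, by reversibility. Using this coupling,
\[
\int\psi\,d\nu-q\int T_sQ_bf\,d\mu\le q\,\D_b(\mu T_s,\nu T_t)\le\int\psi\,d\nu-\int Q_a\psi\,d\mu+C.
\]
Since $\mu$ is arbitrary and the functions are continuous, the claim follows.
\end{proof}

The Gibbs principle also shows that any $f\in L^1(\nu)$ with $Q_uf\in L^1(\mu)$ gives a lower bound in (a).

\section{An entropic cost on an interval}\label{sec-model}

In this section $\lambda\ge0$. Let $I=[0,4/\lambda]$, or $I=[0,\infty)$ if $\lambda=0$, and let $I^\circ$ be its interior. Define
\[
\beta(v)=1-\lambda v/2,\qquad h(v)=v(4-\lambda v),
\]
so that $h'=4\beta$ and $4\beta^2+\lambda h=4$. Let $S_t$ be the flow of $\dot v=\beta(v)$. It is affine with slope $e^{-\lambda t/2}$, and $\beta(S_tv)=e^{-\lambda t/2}\beta(v)$. For $x\in I$ and $y\in I^\circ$, set
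\[
J_u(x,y)=\inf\int_0^u\frac{(\dot z-\beta(z))^2}{2h(z)}\,dr,
\]
the infimum being over absolutely continuous paths in $I$ from $x$ to $y$. This is the large deviation cost, as $N\to\infty$, of the squared chordal distance to a point divided by $N$, for Brownian motion on $\R^N$ or on an $N$-sphere with Ricci curvature $\lambda$. This interpretation is not needed before Section~\ref{sec-examples}.

The Hamiltonian is $\HH(v,p)=p\beta(v)+\ud p^2h(v)$. An \emph{extremal} of horizon $u$ is a solution on $[0,u]$ of
\[
\dot v=\beta(v)+p\,h(v),\qquad\dot p=\tfrac\lambda2p-2p^2\beta(v),\qquad v_0\in I.
\]
It stays in $I^\circ$ for $r>0$, since $\dot v$ points inward at the ends of $I$. We attach to it
\[
w=-2p\beta(v),\qquad E=p^2h(v)\ge0,\qquad c=w-E=-2\HH.
\]
The quantity $c$ is constant, and direct computation gives
\begin{equation}\label{identities}
\dot w=\dot E=4p^2=w^2+\lambda E,\qquad\dot p=(\lambda/2+w)\,p .
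\end{equation}

\begin{lemma}[Extremals]\label{extremals}
Let $u>0$, $x\in I$ and $y\in I^\circ$.
\begin{enumerate}[(a)]
\item Exactly one extremal of horizon $u$ joins $x$ to $y$, and $J_u(x,y)=\ud\int_0^uE\,dr$. At all times, $p$ has the sign of $y-S_ux$.
\item $J$ is smooth in $(u,x,y)$, with $\partial_xJ=-p_0$, $\partial_yJ=p_u$ and $\partial_uJ=c/2$.
\item If $\lambda>0$, the set $\{(x,y)\in I\times I^\circ:J_u(x,y)\le\delta\}$ is compact for every $\delta\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v,p)$ be an extremal. Since $\HH$ is concave in its first variable,
\begin{equation}\label{concave}
\HH(z,p_r)\le\HH(v_r,p_r)-\dot p_r(z-v_r),\qquad z\in I.
\end{equation}
Along any path $z$, the integrand in the definition of $J$ is therefore at least
\[
p\dot z-\HH(z,p)\ge\frac d{dr}[p(z-v)]+\ud E.
\]
Thus extremals are minimizers, and $p_u$ is a subgradient of $J_u(v_0,\cdot)$ at $v_u$.

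Fix $u$ and $x$. Let $A$ be the largest open interval of initial momenta, containing $0$, for which the solution exists on $[0,u]$. The derivatives $(\xi,\zeta)$ of $(v,p)$ with respect to $p_0$ solve
\[
\dot\xi=B\xi+h(v)\zeta,\qquad\dot\zeta=\lambda p^2\xi-B\zeta,\qquad(\xi_0,\zeta_0)=(0,1),
\]
with $B=\partial_v\partial_p\HH$. The off-diagonal coefficients are nonnegative and $h(v_r)>0$ for $r>0$. Hence $\xi_u>0$, and $p_0\mapsto v_u$ is increasing on $A$.

Suppose that $v_u$ has a limit in $I^\circ$ at an end of $A$. The function $J_u(x,\cdot)$ is nonnegative and locally bounded on $I^\circ$, as one sees by following the flow up to time $u/2$ and then a segment. So its subgradient $p_u$ stays bounded, and so do $c$ and $w_u$. Since $c\le w\le w_u$, \eqref{identities} bounds $p$, and hence $v$, uniformly on $[0,u]$. This contradicts the maximality of $A$.

The map $p_0\mapsto v_u$ is thus a diffeomorphism from $A$ onto $I^\circ$, sending $0$ to $S_ux$. The inverse function theorem and the first variation of $\int(p\dot v-\HH)$ give (b). Uniqueness follows because $p_u$ must equal $\partial_yJ$. The sign of $p$ is constant by \eqref{identities}, which completes (a).

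For (c), suppose that $J_u(x,y)\le\delta$. If $h(v)\le\eta$ on $[0,u]$ with $\eta$ small, then $v$ stays near one end of $I$. In that case $|\int_0^u(\dot v-\beta(v))|\ge u/2$, and so $\delta\ge u/(8\eta)$. Hence $\max h(v)\ge\eta_0$ for some $\eta_0(\lambda,u,\delta)>0$. The inequality $(\dot v-\beta)^2\ge-4\beta\dot v$ shows that the integrand is at least $-\ud\frac d{dr}\log h(v)$. Therefore $h(y)\ge\eta_0e^{-2\delta}$.
\end{proof}

For $\lambda=0$ everything is explicit. Let $\sigma>0$ solve $x\sigma^2+u\sigma=y$. Then $p_r=p_0/(1+2p_0r)$, with
\begin{equation}\label{flat-p}
p_0=\frac{\sigma-1}{2u},\qquad p_u=\frac{\sigma-1}{2u\sigma}.
\end{equation}
With the notation $\Lambda(\varrho)=\varrho-1-\log\varrho$, one finds $J_u(0,y)=\ud\Lambda(y/u)$ and
\begin{equation}\label{flat-J}
2uJ_u(x,y)=\max_{\sigma>0}\big\{x(1-\sigma)+y(1-1/\sigma)-u\log\sigma\big\},
\end{equation}
the maximum being attained at this same $\sigma$.

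\section{Optimal contraction with respect to the entropic cost}\label{sec-contraction}

\begin{theorem}[Contraction in entropic cost]\label{main}
Assume $\CD(\lambda,N)$. Let $a,b>0$ and $s,t\ge0$, and let $\mu,\nu$ be probability measures with $d:=\D_a(\mu,\nu)<\infty$.
\begin{enumerate}[(a)]
\item If $s+b=t+a$, then
\begin{equation}\label{new-a}
\ell(b)\,\D_b(\mu T_s,\nu T_t)\le e^{-\lambda t}\,\ell(a)\,d .
\end{equation}
\item If $\lambda=0$ and $N<\infty$, then
\begin{equation}\label{new-b}
b\,\D_b(\mu T_s,\nu T_t)\le a\,d+\frac N2\max\big\{\Psi(\varrho,\sigma):\ \varrho,\sigma>0,\ N\Lambda(\varrho)\le2d\big\},
\end{equation}
where
\[
\Psi(\varrho,\sigma)=s(1-\sigma)+t(1-1/\sigma)+(a-b)\log\sigma-a\Lambda(\varrho/\sigma).
\]
\item If $\lambda>0$ and $N<\infty$, then $\D_b(\mu T_s,\nu T_t)\le N\Phi(d/N)$, where
\[
\Phi(\delta)=\max\big\{J_b(S_sx,S_ty):\ x\in I,\ y\in I^\circ,\ J_a(x,y)\le\delta\big\}.
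\]
\item For any $\lambda$ and $N$, let $q>0$ and let $\theta:[0,a]\to[0,\infty)$ be a $C^1$ function with $\theta(0)=s$, $\theta(a)=t$ and $q\int_0^ae^{-\lambda\theta}=b$. Put $\gamma=1+\dot\theta-qe^{-\lambda\theta}$. Then
\[
q\,\D_b(\mu T_s,\nu T_t)\le d+\int_0^a\frac{N\gamma^2}{8\ell(\theta)}\,dr,
\]
the integrand being read as $0$ where $\gamma=0$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, in which $\CD(\lambda,N)$ is assumed. The first is the dual form of (d).

\begin{lemma}[Commutation property]\label{commutation}
With $q,\theta,\gamma$ as in Theorem~\ref{main}(d), every $f\in\F$ satisfies
\[
Q_a(qT_tf)\le qT_sQ_bf+\int_0^a\frac{N\gamma^2}{8\ell(\theta)}\,dr .
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. Put
\[
\tau(r)=q\int_0^re^{-\lambda\theta},\qquad\varphi_r=Q_{b-\tau(r)}f,\qquad\psi_r=qT_{\theta(r)}\varphi_r.
\]
Then $\psi_0=qT_sQ_bf$, $\psi_a=qT_tf$ and $\partial_r\varphi=-\dot\tau(L\varphi+\ud|\nabla\varphi|^2)$. Writing $Y=T_\theta L\varphi$ and using \eqref{BL},
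\begin{align*}
\partial_r\psi+L\psi+\ud|\nabla\psi|^2&=q\gamma Y+\frac{q^2}2\big(|\nabla T_\theta\varphi|^2-e^{-\lambda\theta}T_\theta|\nabla\varphi|^2\big)\\
&\le q\gamma Y-\frac{2q^2\ell(\theta)}NY^2\le\frac{N\gamma^2}{8\ell(\theta)} .
\end{align*}
We conclude by \eqref{comparison}.
\end{proof}

The second lemma reads off the best function $\theta$ from a pair of extremals. It also gives (d) through Lemma~\ref{dual}(b), which is how we use Lemma~\ref{commutation} in its proof.

\begin{lemma}[Matched extremals]\label{matched}
Let $\lambda\ge0$, $N<\infty$, $x\in I$ and $y\in I^\circ$. Let $(v,p)$ be the extremal of horizon $a$ from $x$ to $y$, and $(\tilde v,\tilde p)$ the extremal of horizon $b$ from $S_sx$ to $S_ty$. Suppose that $\tilde p\ne0$ and that, for some $q>0$,
\begin{equation}\label{match}
p_0=qe^{-\lambda s/2}\tilde p_0,\qquad p_a=qe^{-\lambda t/2}\tilde p_b .
\end{equation}
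Then, for all $\mu,\nu$,
\[
q\big[\D_b(\mu T_s,\nu T_t)-NJ_b(S_sx,S_ty)\big]\le\D_a(\mu,\nu)-NJ_a(x,y).
\]
\end{lemma}

\begin{proof}
By \eqref{match}, $w_0=q\tilde w_0$ and $w_a=q\tilde w_b$. By \eqref{identities}, $w$ and $\tilde w$ have positive derivatives. Hence the relation $q\tilde w_{\tau(r)}=w_r$ defines a diffeomorphism $\tau:[0,a]\to[0,b]$, with $\dot\tau=p^2/(q\tilde p^2)$. From now on, quantities with a tilde are evaluated at $\tau(r)$.

The function
\[
G=q^2\tilde E-E=(q-1)w+c-q^2\tilde c
\]
is monotone on $[0,a]$. Since $e^{\lambda s}h(S_sx)-h(x)=4e^{\lambda s}\ell(s)$, and likewise at $y$, \eqref{match} gives
\[
G_0=4p_0^2e^{\lambda s}\ell(s),\qquad G_a=4p_a^2e^{\lambda t}\ell(t).
\]
So $G\ge0$ throughout. The equation $G=4p^2e^{\lambda\theta}\ell(\theta)$ therefore defines a smooth function $\theta\ge0$ with $\theta(0)=s$ and $\theta(a)=t$.

By \eqref{identities}, $4q^2\tilde p^2=4p^2+\lambda G=4p^2e^{\lambda\theta}$. Thus $\dot\tau=qe^{-\lambda\theta}$, and $(q,\theta)$ is admissible in Lemma~\ref{commutation}. Differentiating $G/4p^2$ gives
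\[
e^{\lambda\theta}\dot\theta=q-1-(\lambda+2w)e^{\lambda\theta}\ell(\theta),
\]
that is, $\gamma=-2w\ell(\theta)$. Moreover,
\[
q\dot\tau\tilde E-E=e^{-\lambda\theta}(E+G)-E=\ell(\theta)(4p^2-\lambda E)=\ell(\theta)w^2.
\]
Consequently
\[
\int_0^a\frac{\gamma^2}{8\ell(\theta)}\,dr=\ud\int_0^a\ell(\theta)w^2\,dr=qJ_b(S_sx,S_ty)-J_a(x,y).
\]
Lemmas~\ref{commutation} and~\ref{dual}(b) conclude the proof.
\end{proof}

The third lemma handles the case where the worst starting point lies on the boundary of $I$.

\begin{lemma}[Change of horizon]\label{horizon}
Let $\lambda\ge0$, $N<\infty$, $y\in I^\circ$ and $j(u)=J_u(0,y)$. Let $a,a'>0$ be such that $(a'-a)j'(u)>0$ on the closed segment between $a$ and $a'$. If $\D_a(\mu,\nu)\le Nj(a)$, then $\D_{a'}(\mu,\nu)\le Nj(a')$.
\end{lemma}

\begin{proof}
Fix $u$ in this segment and consider the extremal of horizon $u$ from $0$ to $y$. It has $E_0=0$ and $c=2j'(u)\ne0$, so $p\ne0$. Fix also a point of $M$ and $g=e^f$ with $f\in\F$. In the notation of \eqref{entropy}, set at this point
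\[
\hat E_r=\frac{\I(r)}{NT_ug},\qquad\hat c=-\frac{2T_uLg}{NT_ug},\qquad\hat\delta=\frac{\Ent_u(g)}{NT_ug}=\ud\int_0^u\hat E_r\,dr .
\]
With $\varphi=\log g_r$, one has $(\partial_r+L)(g_r|\nabla\varphi|^2)=g_r\Gamma_2(\varphi)$. The mean of $2L\varphi$ under the probability measure $T_r(g_r\,\cdot)/T_ug$ is $-N(\hat E_r+\hat c)$. So \eqref{ito}, $\CD(\lambda,N)$ and Jensen's inequality give, in the sense of distributions,
\begin{equation}\label{riccati}
\frac d{dr}\hat E\ge\lambda\hat E+(\hat E+\hat c)^2 .
\end{equation}
We bound the square from below by $w^2+2w(\hat E-E+\hat c-c)$ and use \eqref{identities}. This yields
\[
\frac d{dr}\frac{\hat E-E}{p^2}\ge\frac{2w}{p^2}(\hat c-c).
\]
Since $\hat E_0\ge0=E_0$, two integrations give
\begin{equation}\label{tangent}
\hat\delta-j(u)\ge k(u)\big(\hat c-2j'(u)\big),\qquad k(u):=\int_0^up_r^2\Big(\int_0^r\frac w{p^2}\Big)dr .
\end{equation}
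The function $k$ is continuous. Taking $g=1$ shows that $2kj'\ge j>0$, so $k$ has the sign of $a'-a$.

Now let $q(u)>0$ solve $q'=q/(2k)$ with $q(a')=1$. For $f\in\F$, put
\[
\Xi(u)=\frac{Q_u(q(u)f)+Nj(u)}{q(u)}.
\]
With $\hat\delta$ and $\hat c$ computed from $g=e^{q(u)f}$,
\[
\Xi'=\frac Nq\Big[\frac{q'}q(\hat\delta-j)-\frac{\hat c}2+j'\Big]=\frac N{2qk}\big[\hat\delta-j-k(\hat c-2j')\big].
\]
By \eqref{tangent}, $\Xi(a)\le\Xi(a')$. Lemma~\ref{dual}(b) with $s=t=0$ then gives
\[
q(a)\big[\D_{a'}(\mu,\nu)-Nj(a')\big]\le\D_a(\mu,\nu)-Nj(a)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (d) follows from Lemmas~\ref{commutation} and~\ref{dual}(b).

(a) Take $q=e^{\lambda t}\ell(b)/\ell(a)$. Define $\theta$ by $e^{\lambda\theta(r)}=q+(e^{\lambda s}-q)e^{-\lambda r}$, or by $\theta(r)=s+(q-1)r$ if $\lambda=0$. Because $s+b=t+a$, this function goes monotonically from $s$ to $t$. It satisfies $\gamma=0$, so $q\int_0^ae^{-\lambda\theta}=a+t-s=b$. Now apply (d).

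The maxima in (b) and (c) are attained, by the coercivity of $-\Psi$ in $\sigma$ and by Lemma~\ref{extremals}(c). For the same reasons they are right-continuous in $d$. We may therefore assume that $d=N\delta$ with $\delta>0$, and only that $\D_a(\mu,\nu)\le N\delta$.

(b) Let $(\varrho,\sigma)$ be a maximizer. Put $y=a\varrho$, $a'=y/\sigma$ and $j(u)=\ud\Lambda(y/u)$. One checks that
\[
\Psi(\varrho,\sigma)=s(1-\sigma)+(t+y)(1-1/\sigma)-b\log\sigma-a\Lambda(\varrho).
\]
By \eqref{flat-J}, it follows that $s\sigma^2+b\sigma=t+y$ and $\Psi(\varrho,\sigma)=2bJ_b(s,t+y)-2aj(a)$. We claim that
\[
b\big[\D_b(\mu T_s,\nu T_t)-NJ_b(s,t+y)\big]\le a'\big[\D_{a'}(\mu,\nu)-Nj(a')\big].
\]
If $\sigma\ne1$, this is Lemma~\ref{matched} with $x=0$, horizon $a'$ and $q=b/a'$, in view of \eqref{flat-p}. If $\sigma=1$, then $s+b=t+a'$, both $J_b(s,t+y)$ and $j(a')$ vanish, and the claim is (a).

It remains to bound the right-hand side by $aN[\delta-j(a)]$. This is clear if $\varrho=\sigma$, since then $a'=a$. Suppose $\varrho\neq\sigma$. The number $\varrho$ minimizes $\Lambda(\cdot/\sigma)$ on the interval $\{\Lambda\le2\delta\}$. So $j(a)=\delta$ and $\varrho$ lies strictly between $1$ and $\sigma$. Since $j'(u)=(1-y/u)/(2u)$, Lemma~\ref{horizon} applies and gives $\D_{a'}(\mu,\nu)\le Nj(a')$, as required.

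(c) Let $(x,y)$ maximize $F(x,y)=J_b(S_sx,S_ty)$ on $\{J_a\le\delta\}$, and let $p,\tilde p$ be the two momenta of Lemma~\ref{matched}. By the symmetry $v\mapsto4/\lambda-v$, we may assume $x<4/\lambda$.

The maximum is positive, because $F(x,\cdot)$ vanishes at one point at most. Hence $\tilde p\ne0$ and $\partial_yF=e^{-\lambda t/2}\tilde p_b\ne0$. The constraint is therefore active: $J_a(x,y)=\delta$, and $p\ne0$. By maximality, $\partial_yJ_a$ and $\partial_yF$ have the same sign, so
\[
p_a=qe^{-\lambda t/2}\tilde p_b\quad\text{for some }q>0.
\]
Differentiating $F$ along the curve $\{J_a=\delta\}$ gives $p_0\le qe^{-\lambda s/2}\tilde p_0$, with equality if $x>0$. In case of equality, Lemma~\ref{matched} concludes.

There remains the case
\[
x=0,\qquad p_0<\rho\,p_a,\qquad\text{where }\rho=e^{\lambda(t-s)/2}\,\tilde p_0/\tilde p_b>0.
\]
For the extremal of horizon $u$ from $0$ to $y$, let $R(u)=p_0/p_u$. Here $\HH=p_0$, so that
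\[
j'(u)=-p_0,\qquad R(u)=\beta(y)+\ud p_uh(y).
\]
\begin{itemize}
\item Suppose $y>S_a0$. Then $R(a)<\rho$, and the momentum is positive for all $u\le a$. As $u\to0$ we have $p_u\to\infty$: with bounded final momentum, the solution could not travel from $0$ to $y$ in vanishing time. So $R(a')=\rho$ for some $a'<a$, and $j'<0$ on $[a',a]$.
\item Suppose $y<S_a0$. Then $R(a)>\rho$, and the momentum is negative for all $u\ge a$. Since $w\ge c=-2p_0>0$, \eqref{identities} gives $R(u)\le e^{-\lambda u/2}$. So $R(a')=\rho$ for some $a'>a$, and $j'>0$ on $[a,a']$.
\end{itemize}
In both cases, Lemma~\ref{horizon} gives $\D_{a'}(\mu,\nu)\le NJ_{a'}(0,y)$. The extremal of horizon $a'$ has the same sign of momentum as $\tilde p$, and $R(a')=\rho$. It therefore satisfies \eqref{match} for some $q>0$, and Lemma~\ref{matched} concludes.
\end{proof}

\begin{remarks}\label{rem-main}\
\begin{enumerate}[(1)]
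\item Inequality \eqref{old-a} is the case of \eqref{new-a} in which the constant equals $1$. Another case is $\D_a(\mu T_t,\nu T_t)\le e^{-\lambda t}\D_a(\mu,\nu)$. On $\R^n$, \eqref{new-a} extends to the $C^2$ potentials allowed in \cite{GLR17}. Indeed, mollifying $V$ preserves $\Hess V\ge\lambda$, and the commutation property passes to the limit.

\item For $a=b$, dropping the last term of $\Psi$ gives \eqref{old-b}. For $s\ne t$, the bound \eqref{new-b} is strictly smaller unless $st>0$ and $2d\ge N\Lambda(\sqrt{t/s})$. For instance, when $s=d=0$, the term $Nt/2$ becomes $\frac{Na}2\Lambda(1+t/a)\le Nt^2/(4a)$.

\item The choice $\theta\equiv t>0$ in (d) gives, for all $\lambda$ and $N<\infty$,
\begin{equation}\label{constant}
b\,\D_b(\mu T_t,\nu T_t)\le e^{-\lambda t}\Big[a\,\D_a(\mu,\nu)+\frac{N(b-a)^2}{8\ell(t)}\Big].
\end{equation}
This contains \cite[Thm.~37]{GLR20}. Take smooth positive densities on a compact manifold, and set
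\[
\mathcal C_u=\tfrac u2[\D_u(\mu,\nu)+\D_u(\nu,\mu)],\qquad\Theta=H(\nu|m)-H(\mu|m).
\]
By reversibility, $\Theta=\D_u(\mu,\nu)-\D_u(\nu,\mu)$ for all $u$. By the Benamou--Brenier formula of \cite{GLR17,GLR20}, $\mathcal C_u$ is an infimum of functions $A+Bu^2$ with $A,B\ge0$. Hence $\ud(\mathcal C_{b+\eta}+\mathcal C_{b-\eta})\le(1+\eta^2/b^2)\,\mathcal C_b$. Apply \eqref{constant} to $(\mu,\nu)$ with $a=b+\eta$ and to $(\nu,\mu)$ with $a=b-\eta$, where $\eta=-2t\Theta/N$. Averaging and letting $t\to0$ gives
\[
\frac{d^+}{dt}\mathcal C_b\le-\lambda\,\mathcal C_b-\frac{\Theta^2}{2N}
\]
along the flow, which is the differential form of that theorem. For $\lambda=0$, using \eqref{new-b} with $\eta=-2t\sinh(\Theta/N)$ replaces the last term by $-2N\sinh^2(\Theta/2N)$. This gives the contraction inequality of \cite{Rip19}.
\end{enumerate}
\end{remarks}

\section{From contraction to convexity}\label{sec-converse}

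The horizon $b$ in \eqref{old-a} is the product of the parameters called $\varepsilon$ and $b$ in \cite{GLR17}. Fixing $\varepsilon$ alone thus leaves the horizon free. The answer to the converse question depends on whether it is free or not.

\begin{theorem}[Converse statements]\label{converse}
Let $\lambda\in\R$.
\begin{enumerate}[(a)]
\item Suppose that the diffusion does not explode, and that \eqref{old-a} holds for measures with bounded densities whenever $t=b$ is small enough. Then $\mathrm{Ric}+\Hess V\ge\lambda$.
\item Let $n\ge1$ and $u_0,K>0$. There is a smooth potential $V$ on $\R^n$, with bounded Hessian and $\partial_1^2V(0)=-K$, such that \eqref{new-a} holds for all $\mu,\nu$ whenever $a,b\ge u_0$ and $s+b=t+a$.
\end{enumerate}
\end{theorem}

For $\lambda\ge0$, one has $a\ge b$ in \eqref{old-a}. The non-convex potential in (b) then satisfies \eqref{old-a} for every $b\ge u_0$ and every admissible $t$. The proof relies on the following description of what contraction at long horizons does express.

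\begin{lemma}[Contraction and local inequalities]\label{local}
Assume $\CD(\lambda',\infty)$ for some $\lambda'$, and let $\lambda\in\R$ and $u_0>0$. Inequality \eqref{new-a} holds whenever $a,b\ge u_0$ and $s+b=t+a$ if and only if
\begin{equation}\label{LSI}
\frac{e^{\lambda u}\ell(u)}2\,\frac{|\nabla T_ug|^2}{T_ug}\le\Ent_u(g)\le\frac{\ell(u)}2\,T_u\Big(\frac{|\nabla g|^2}g\Big)
\end{equation}
for all $u\ge u_0$ and all $g=e^f$ with $f\in\F$.
\end{lemma}

\begin{proof}
For $r\in[0,1]$, set
\[
u=a+r(t-s),\qquad q=e^{\lambda(1-r)t}\frac{\ell(b)}{\ell(u)},\qquad g=\exp(qT_{(1-r)t}f),
\]
and $\Xi(r)=q^{-1}T_{rs}\log T_ug$. By Lemma~\ref{dual}(b), \eqref{new-a} is equivalent to $\Xi(0)\le\Xi(1)$ for all $f\in\F$. In the notation of \eqref{entropy}, we have
\[
L\log T_ug=\frac{T_uLg-\ud\I(0)}{T_ug},\qquad T_u(gL\log g)=T_uLg-\ud\I(u),
\]
and $\dot q/q=-t/\ell(u)+se^{-\lambda u}/\ell(u)$. Therefore
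\[
\Xi'(r)=T_{rs}\Big(\frac1{q\,T_ug}\Big[t\Big(\frac{\I(u)}2-\frac{\Ent_u(g)}{\ell(u)}\Big)+s\Big(\frac{\Ent_u(g)}{e^{\lambda u}\ell(u)}-\frac{\I(0)}2\Big)\Big]\Big).
\]
This is nonnegative under \eqref{LSI}, since $u$ lies between $a$ and $b$. Conversely, take $(s,t)=(\epsilon,0)$ or $(0,\epsilon)$, divide $\Xi(1)-\Xi(0)$ by $\epsilon$ and let $\epsilon\to0$. This gives \eqref{LSI} for $u>u_0$, and for $u=u_0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
(a) For $t=b=\epsilon$, the constraints in \eqref{old-a} give $s=a=\epsilon+\lambda\epsilon^2+O(\epsilon^3)$. By Lemma~\ref{dual}(b), $Q_aT_\epsilon f\le T_aQ_\epsilon f$ for $f\in C_c^\infty(M)$. On $\R+C_c^\infty(M)$, the expansion $T_\epsilon=1+\epsilon L+\ud\epsilon^2L^2+O(\epsilon^3)$ holds in the uniform norm. Both $T$ and $Q$ are $1$-Lipschitz for this norm. Expanding both sides, we obtain
\[
0\ge Q_aT_\epsilon f-T_aQ_\epsilon f=\frac{\epsilon^2}2\big(\lambda|\nabla f|^2-\Gamma_2(f)\big)+O(\epsilon^3).
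\]
This proves $\CD(\lambda,\infty)$.

(b) Choose $\kappa>\max(\lambda,0)$ so large that
\[
\frac4\kappa\le\ell(u)\qquad\text{and}\qquad\int_0^ue^{\kappa r}dr\ge4\int_0^ue^{\lambda r}dr
\]
for $u=u_0$, hence for all $u\ge u_0$. Put $\kappa'=\kappa+2\log2$. Pick $W_0\in C_c^\infty(-1,1)$ with $W_0''(0)=-\kappa'-K$, and set for $0<\eta\le1$
\[
V(x)=\ud\kappa'|x|^2+W(x),\qquad W(x)=\eta^2W_0(x_1/\eta).
\]
We show that, for $\eta$ small,
\begin{equation}\label{prefactor}
|\nabla T_rf|\le2e^{-\kappa'r/2}\,T_r|\nabla f|,\qquad0<r\le1.
\end{equation}

Let $\EE^0_x$ refer to the Ornstein--Uhlenbeck process with potential $\ud\kappa'|x|^2$. Let $Z\in[0,1]$ be the time spent in the slab $\{|x_1|<\eta\}$ during $[0,r]$. By Girsanov's theorem, the law of the diffusion with potential $V$ has the density
\[
\exp\Big(\ud W(x)-\ud W(X_r)-\int_0^rU(X_\tau)\,d\tau\Big),\qquad U=\tfrac{\kappa'}4x\cdot\nabla W+\tfrac18|\nabla W|^2-\tfrac14\Delta W .
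\]
Both $U$ and $\Hess W$ vanish outside the slab and are bounded uniformly in $\eta$. In particular, the derivative of the stochastic flow has norm at most $e^{-\kappa'r/2+CZ}$, with $C$ independent of $\eta$. Writing $\chi=|\nabla f|(X_r)\,e^{(W(x)-W(X_r))/2}$ and enlarging $C$, we get
\[
|\nabla T_rf|(x)\le e^{-\kappa'r/2}\,\EE^0_x[\chi\,e^{CZ}],\qquad T_r|\nabla f|(x)\ge\EE^0_x[\chi\,e^{-CZ}].
\]
Given $X_r$, the first coordinate of $X_\tau$ is Gaussian with variance at least $e^{-\kappa'}\tau(r-\tau)/r$. Hence $\EE^0_x[Z\,|\,X_r]\le C'\eta$, uniformly in $x$, $X_r$ and $r\le1$. Since $0\le Z\le1$, the conditional expectations $\EE^0_x[e^{\pm CZ}\,|\,X_r]$ tend to $1$ uniformly as $\eta\to0$. This proves \eqref{prefactor}.

Iterating \eqref{prefactor} gives $|\nabla T_rf|\le2e^{-\kappa r/2}T_r|\nabla f|$ for all $r\ge0$. By the Cauchy--Schwarz inequality, $\I(r)\le4e^{-\kappa(r'-r)}\I(r')$ for $r\le r'$. With \eqref{entropy}, this yields
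\[
\frac{\I(0)}8\int_0^ue^{\kappa r}dr\le\Ent_u(g)\le\frac2\kappa\,\I(u).
\]
By the choice of $\kappa$, \eqref{LSI} holds for $u\ge u_0$. Lemma~\ref{local} concludes the proof.
\end{proof}

\section{Examples}\label{sec-examples}

Three reference processes show that Theorem~\ref{main} cannot be improved.

\begin{proposition}[Optimality]\label{sharp}
Fix $a,b>0$ and $s,t\ge0$.
\begin{enumerate}[(a)]
\item Let $\lambda\in\R$. If $s+b=t+a$, equality in \eqref{new-a} occurs for every $d\ge0$. Otherwise, $\D_b(\mu T_s,\nu T_t)$ can be arbitrarily large under $\CD(\lambda,\infty)$ while $\D_a(\mu,\nu)=0$.
\item For every integer $N\geq1$ and every $d\ge0$, equality in \eqref{new-b} occurs on $\R^N$.
\item Let $\lambda,\delta>0$. There is a constant $C$ such that, for all large integers $N$, the $N$-sphere with Ricci curvature $\lambda$ carries measures with
\[
\D_a(\mu,\nu)\le N\delta\qquad\text{and}\qquad\D_b(\mu T_s,\nu T_t)\ge N\Phi(\delta)-C .
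\]
\end{enumerate}
\end{proposition}

We write $\N(z,\alpha)$ for the Gaussian measure with mean $z$ and covariance $\alpha\,\mathrm{Id}$.

\subsection*{Ornstein--Uhlenbeck semigroup: proof of (a)}
On $\R$, take $V(x)=\lambda x^2/2-kx$. Then $\delta_0T_r=\N(k\ell(r/2),\ell(r))$. Testing Lemma~\ref{dual}(a) with linear functions gives
\[
\D_b(\mu',\nu')\ge\frac1{2\ell(b)}\Big(\int x\,d\nu'-\int x\,d(\mu'T_b)\Big)^2 .
\]
Let $k=0$, $\mu=\delta_0$ and $\nu=\N(z,\ell(a))$. Then $d=z^2/2\ell(a)$ and $\D_b(\mu T_s,\nu T_t)\ge e^{-\lambda t}z^2/2\ell(b)$, so \eqref{new-a} is an equality.

Now let $s+b\ne t+a$, $\mu=\delta_0$ and $\nu=\delta_0T_a$. Then $d=0$, and the lower bound is a positive multiple of $k^2$. \qed

\subsection*{Heat semigroup: proof of (b)}
On $\R^N$ with $V=0$, let $(\varrho,\sigma)$ be a maximizer in \eqref{new-b}. Take
\[
\mu=\delta_0,\qquad\nu=\N(z,a\varrho),\qquad|z|^2=2ad-Na\Lambda(\varrho).
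\]
Then $\D_a(\mu,\nu)=H(\nu|\N(0,a))=d$. For the test function
\[
f(y)=\frac{1-1/\sigma}{2b}|y-z|^2+\frac{z\cdot(y-z)}b,
\]
a Gaussian integral gives
\[
Q_bf(x)=\frac N2\log\sigma+\frac{\sigma-1}{2b}|x|^2+\frac{z\cdot x}b-\frac{|z|^2}{2b}.
\]
Since $\mu T_s=\N(0,s)$ and $\nu T_t=\N(z,t+a\varrho)$, we obtain
\begin{align*}
b\,\D_b(\mu T_s,\nu T_t)&\ge\frac N2\big[s(1-\sigma)+(t+a\varrho)(1-1/\sigma)-b\log\sigma\big]+\frac{|z|^2}2\\
&=ad+\frac N2\Psi(\varrho,\sigma).
\end{align*}
So \eqref{new-b} is an equality. \qed

\subsection*{Spherical heat semigroup: proof of (c)}
The $N$-sphere of radius $\sqrt{(N-1)/\lambda}$ satisfies $\CD(\lambda,N)$. Let $\vartheta$ be the angle from a pole, and put
\[
\mathsf v=\frac2\lambda(1-\cos\vartheta)\in I,\qquad\omega=\frac N{N-1}.
\]
Then $L\mathsf v=\omega\beta(\mathsf v)$ and $N|\nabla\mathsf v|^2=\omega h(\mathsf v)$. In particular, $\int\mathsf v\,d(\mu T_r)=S_{\omega r}(\int\mathsf v\,d\mu)$.

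We begin with a lower bound. Let $\mu',\nu'$ be such that $x'=\int\mathsf v\,d\mu'$ and $y'=\int\mathsf v\,d\nu'\in I^\circ$. Let $(v,p)$ be the extremal of horizon $\omega b$ from $x'$ to $y'$, and set $\psi_r=Np_{\omega r}(\mathsf v-v_{\omega r})$. By \eqref{concave},
\[
\partial_r\psi+L\psi+\ud|\nabla\psi|^2\le-\ud N\omega E_{\omega r}.
\]
Since $\int\psi_0\,d\mu'=\int\psi_b\,d\nu'=0$, \eqref{comparison} and Lemma~\ref{dual}(a) give
\begin{equation}\label{lower}
\D_b(\mu',\nu')\ge NJ_{\omega b}(x',y').
\end{equation}

Now let $(x,y)$ be a maximizer in the definition of $\Phi(\delta)$, and let $\bar y$ be close to $y$. Let $(v,p)$ denote the extremal of horizon $a$ from $x$ to $\bar y$. Take for $\mu$ the Dirac mass at a point where $\mathsf v=x$. Run from this point the Brownian motion $X$ with the additional drift $Np_r\nabla\mathsf v$, and let $\nu$ be its law at time $a$. The process $Z=\mathsf v(X)$ satisfies
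\[
dZ_r=\omega\big[\beta(Z_r)+p_rh(Z_r)\big]dr+d\mathsf M_r,
\]
where $\mathsf M$ is a martingale with bracket $O(1/N)$. Gronwall's lemma gives $\EE|Z_r-v_r|^2=O(1/N)$. As $\beta$ and $h$ are polynomials of degree at most two, a second application gives
\[
\EE Z_r=v_r+O(1/N),\qquad\EE h(Z_r)=h(v_r)+O(1/N).
\]
By Girsanov's theorem,
\[
\D_a(\mu,\nu)\le\frac{N\omega}2\int_0^ap_r^2\,\EE h(Z_r)\,dr=NJ_a(x,\bar y)+O(1).
\]
By \eqref{lower} and the smoothness of $J$,
\[
\D_b(\mu T_s,\nu T_t)\ge NJ_{\omega b}(S_{\omega s}x,S_{\omega t}\EE Z_a)=NJ_b(S_sx,S_t\bar y)+O(1).
\]
These error terms are uniform for $\bar y$ near $y$. We saw in the proof of Theorem~\ref{main}(c) that $\partial_yJ_a(x,y)\ne0$. So we can choose $\bar y=y+O(1/N)$ such that $\D_a(\mu,\nu)\le N\delta$. The second estimate then gives $\D_b(\mu T_s,\nu T_t)\ge N\Phi(\delta)-C$. \qed

\end{document}
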